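# Adding a point to configurations in a ball: a proof by counting degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Gadish and Lanier proved that a new point can be added continuously to unordered configurations of $n$ points in a closed ball of dimension at least two if and only if $n=2$. Their proof uses the Arnol'd–Cohen computation of the cohomology of configuration spaces. We give a half-page proof, valid in all these dimensions at once, that uses only the degree of a map of spheres. We fix $n-1$ of the points and let the last one move. This gives a vector field on a ball with $n-1$ holes, whose degrees around the holes are equal and sum to $1$.

## 1. Introduction

Let $B$ be the closed unit ball in $\mathbb R^m$, and let $S$ be its boundary. Let $F_n\subset B^n$ be the space of $n$-tuples of distinct points. Its quotient $C_n=F_n/\Sigma_n$ is the space of $n$-element subsets of $B$.

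A *rule* on $C_n$ is a continuous map $f:C_n\to B$ such that $f(P)\notin P$ for every $P$. Equivalently, $P\mapsto(f(P),P)$ is a section of the map $F_{n+1}/\Sigma_n\to C_n$ that forgets the distinguished point. Rules on $F_n$ are defined in the same way.

**Theorem 1** (Chen–Gadish–Lanier [5, Theorem B]). *Let $m\ge2$ and $n\ge1$. There is a rule on $C_n$ if and only if $n=2$.*

### Previous work

The case $n=1$ is Brouwer's fixed-point theorem [3], and for $n=2$ the midpoint is a rule. The substance of the theorem is the case $n\ge3$.

The only earlier proof I know is that of [5]. It lifts a rule to ordered configurations and expands a pulled-back cohomology class in the generators found by Arnol'd [1] and Cohen [7]. The action of the symmetric group constrains the coefficients. The proof then introduces auxiliary spaces of configurations with a point on $S$, proves a homotopy equivalence between two of them, and computes the restrictions of the generators. The Künneth formula finally gives $(n-1)\lambda=1$ for an integer $\lambda$.

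Related section problems have been studied for surfaces [4], for the Riemann sphere [6] and for graphs [2].

### What is new

The contribution of this paper is the proof of Theorem 1 in Section 3. It consists of two explicit homotopies and one application of the additivity of degree. It uses no information about the cohomology, homotopy type or even connectedness of configuration spaces, and no lemma from [5]. Its prerequisites are those of the usual proof of Brouwer's theorem by degree.

Two features come from [5]: we study the direction between the new point and one old point, and the final contradiction is that $n-1$ divides $1$. The new step is to obtain this divisibility from a single vector field, whose local degrees are compared by rotating a regular polygon. Summing degrees around holes is Hopf's classical argument; see [8, §6]. Rotations of regular polygons also appear, as torsion mapping classes, in [6].

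Section 4 gives two further results with the same proof. Section 5 includes, for completeness, the two elementary companion theorems of [5]. Neither section is needed for Theorem 1.

## 2. Two standard facts about degree

Let $m\ge2$. For a continuous map $g:S\to\mathbb R^m\setminus\{0\}$, let $\deg g\in\mathbb Z$ be the degree of $g/|g|:S\to S$. When $m=2$ this is the winding number.

**(D1) Homotopy invariance.** Homotopic maps $S\to\mathbb R^m\setminus\{0\}$ have the same degree. The inclusion has degree $1$.

**(D2) Additivity.** Take $k\ge0$ disjoint closed balls of radius $\varepsilon$ in the interior of $B$, with centres $a_1,\dots,a_k$. Let $W$ be $B$ with their interiors removed. If $v:W\to\mathbb R^m\setminus\{0\}$ is continuous, then
$$
\deg(v|_S)=\sum_{j=1}^k\deg\bigl(u\mapsto v(a_j+\varepsilon u)\bigr).
$$

Fact (D2) says that $v/|v|$ has total degree zero on the oriented boundary of $W$, which holds because it extends over $W$. Both facts are in [8, §5, Theorem B and Lemma 1] for smooth maps. The continuous case follows by uniform approximation.

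## 3. Proof of Theorem 1

For $n=2$ take the midpoint, and for $n=1$ apply Brouwer's theorem. Suppose that $n\ge3$ and that $f$ is a rule on $C_n$. Put $k=n-1$, and for $t\in\mathbb R$ let
$$
a_t=\tfrac12\Bigl(\cos\tfrac{2\pi t}{k},\ \sin\tfrac{2\pi t}{k},\ 0,\dots,0\Bigr),
\qquad
A_t=\{a_t,a_{t+1},\dots,a_{t+k-1}\}.
$$
Thus $A_t$ is the vertex set of a rotating regular $k$-gon, and $A_{t+1}=A_t$. Choose $0<\varepsilon<\frac12$ so that the closed $\varepsilon$-balls about the points of $A_0$ are disjoint. By rotation, the same holds for every $A_t$. Define
$$
v_t(x)=x-f(A_t\cup\{x\}),\qquad x\in B\setminus A_t .
$$
This is continuous in $(t,x)$, and it never vanishes because $f$ is a rule.

*The degree of $v_0$ on $S$ is $1$.* For $x\in S$ and $0\le s\le1$, consider
$$
x-s\,f(A_0\cup\{x\}).
$$
For $s<1$ this is nonzero, since $|x|=1$ and the second term has norm less than $1$. For $s=1$ it equals $v_0(x)\neq0$. So $v_0|_S$ is homotopic to the inclusion, and (D1) applies.

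*The degrees of $v_0$ around the $k$ points of $A_0$ are equal.* The maps
$$
g_t:S\to\mathbb R^m\setminus\{0\},\qquad g_t(u)=v_t(a_t+\varepsilon u),
$$
are well defined by the choice of $\varepsilon$, and they form a homotopy. By (D1) they all have the same degree $d$. For an integer $j$ we have $A_j=A_0$, so $g_j(u)=v_0(a_j+\varepsilon u)$. Hence $v_0$ has degree $d$ around each of $a_1,\dots,a_k$.

Now (D2), applied to $v_0$, gives
$$
1=kd.
$$
This is impossible, since $d$ is an integer and $k\ge2$. $\qquad\blacksquare$

## 4. Two by-products

The proof uses very few configurations, so it also says where a coincidence $f(P)\in P$ can be found.

**Corollary 2.** *Let $m\ge2$ and $n\ge3$. Let $K\subset C_n$ consist of the configurations whose points have mutual distances at least $1/n$. For every continuous $f:K\to B$ there is a configuration $P=A_t\cup\{x\}\in K$, with $x\notin A_t$, such that $f(P)=x$.*

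*Proof.* Distinct points of $A_t$ are at distance at least $\sin(\pi/k)\ge2/k>2/n$. So we may take $\varepsilon=1/n$ in Section 3. The argument there needs $v_t(x)$ only when $\operatorname{dist}(x,A_t)\ge\varepsilon$, and then $A_t\cup\{x\}\in K$. It derives a contradiction from the assumption that $f(A_t\cup\{x\})\ne x$ for all such $(t,x)$. $\qquad\blacksquare$

In the plane, the same proof determines how many points can be added if the new points may coincide with one another. It also explains the exception $n=2$: the midpoint of the roots of a quadratic polynomial is its critical point.

**Proposition 3.** *Let $B\subset\mathbb C$ be the closed unit disc, and let $n\ge2$ and $r\ge1$. There is a continuous map $\Phi:C_n\to B^r/\Sigma_r$ such that each multiset $\Phi(P)$ is disjoint from $P$ if and only if $n-1$ divides $r$.*

*Proof.* Suppose that $\Phi$ exists. We may assume $n\ge3$. Repeat Section 3 with
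$$
v_t(x)=\prod_{y\in\Phi(A_t\cup\{x\})}(x-y),
$$
where the product is taken with multiplicity. On $S$, the nonvanishing homotopy $\prod_y(x-sy)$, $0\le s\le1$, joins $x^r$ to $v_0$. So the degree on $S$ is $r$. The degrees around the holes are equal as before, and (D2) gives $r=(n-1)d$.

Conversely, assign to $P$ the multiset of the $n-1$ critical points of the polynomial $\prod_{p\in P}(z-p)$. This multiset depends continuously on $P$. It avoids $P$ because the polynomial has simple roots. It lies in $B$ by the Gauss–Lucas theorem, which says that the critical points lie in the convex hull of the roots. Multiply all multiplicities by $r/(n-1)$. $\qquad\blacksquare$

## 5. The companion theorems

The other two theorems of [5] never required cohomology. The constructions below are those of [5], in slightly different notation.

**Theorem 4** ([5, Theorem A]). *For $m,n\ge1$, there is a rule on $F_n$ if and only if $n\ne1$.*

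*Proof.* The case $n=1$ is Brouwer's theorem. For $n\ge2$, let $\delta=\min_{j>1}|p_j-p_1|$. Add the point of the segment $[p_1,p_2]$ at distance $\delta/2$ from $p_1$. It depends continuously on the configuration and differs from every $p_j$. $\qquad\blacksquare$

**Theorem 5** ([5, Theorem C]). *For $m\ge1$, every rule on $F_2$ or on $C_2$ is homotopic through rules to the midpoint rule.*

*Proof.* Let $f$ be a rule on $F_2$. For $p=(p_1,p_2)$, let $q_1,q_2\in S$ be the endpoints of the chord through $p_1$ and $p_2$. Label them so that the points occur in the order $q_1,p_1,p_2,q_2$, where $q_i=p_i$ is allowed. The chord meets the interior of $B$, so $q_1$ and $q_2$ depend continuously on $p$. For $0\le t\le1$ put
$$
p_i^t=(1-t)p_i+tq_i,\qquad
\rho=\frac{|p_1-p_2|}{|p_1^t-p_2^t|}\in(0,1],
$$
and define
$$
h_{p,t}(y)=p_1+\rho\,(y-p_1^t)=p_2+\rho\,(y-p_2^t).
$$

The map $h_{p,t}$ is injective and sends $p_i^t$ to $p_i$. It maps the segment $[p_1^t,p_2^t]$ into itself, so it fixes a point $c$ of that segment. Thus $h_{p,t}(y)=(1-\rho)c+\rho y$, and $h_{p,t}(B)\subset B$. It follows that
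$$
f_t(p)=h_{p,t}\bigl(f(p_1^t,p_2^t)\bigr)
$$
is a homotopy of rules with $f_0=f$.

The round ball $h_{p,1}(B)\subset B$ has $p_1$ and $p_2$ on its boundary. Removing these two points leaves a convex set that contains both $f_1(p)$ and $(p_1+p_2)/2$. So the straight-line homotopy from $f_1$ to the midpoint rule passes through rules.

If $f$ is invariant under exchanging $p_1$ and $p_2$, then so are both homotopies. This proves the statement for $C_2$. $\qquad\blacksquare$

## References

1. V. I. Arnol'd, *The cohomology ring of the group of dyed braids*, Mat. Zametki **5** (1969), 227–231.
2. A. Bauman, *Section problems for graph configuration spaces*, arXiv:2011.12371.
3. L. E. J. Brouwer, *Über Abbildung von Mannigfaltigkeiten*, Math. Ann. **71** (1911), 97–115.
4. L. Chen, *Section problems for configuration spaces of surfaces*, arXiv:1708.07921.
5. L. Chen, N. Gadish and J. Lanier, *Adding a point to configurations in closed balls*, Proc. Amer. Math. Soc. **148** (2020), 885–891; arXiv:1809.06946. The letters A, B, C refer to the three main theorems of its introduction, in order.
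6. L. Chen and N. Salter, *Section problems for configurations of points on the Riemann sphere*, arXiv:1807.10171.
7. F. R. Cohen, *The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$*, in: The Homology of Iterated Loop Spaces, Lecture Notes in Math. **533**, Springer, 1976.
8. J. Milnor, *Topology from the Differentiable Viewpoint*, University Press of Virginia, 1965.
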